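# The lantern relation and invariants of 3–manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garoufalidis and Levine classified $\pi$–algebraically split links up to surgery equivalence, and bounded the associated finite type invariants by $\pi$–decorated trivalent graphs. We give short proofs of both theorems without the calculus of clovers. The lantern relation gives the classification. It then shows that the alternating sum over the sublinks of a link is, in the graded quotient, a polynomial in the triple linking numbers, whose monomials are trivalent graphs. The equivalence with the clover filtration follows by counting.

## 1 Introduction

Let $N$ be a closed, connected, oriented 3–manifold with fundamental group $\pi$. In [GL], Garoufalidis and Levine use $\pi$–algebraically split links to define finite type invariants of $\mathbb Z\pi$–homology equivalences to $N$. Their main conclusions are the following.

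1. Equivariant triple linking numbers classify these links up to surgery equivalence [GL, Theorem 5].
2. Over $\mathbb Z[1/2]$, decorated trivalent graphs modulo AS and IHX map onto the graded quotients of the theory [GL, Theorem 4].
3. Over $\mathbb Z[1/2]$, surgery on clovers defines the same filtration and the same map [GL, Theorems 2 and 3].

In this paper we reprove all three, for every $N$, as Theorems 1, 2 and 3.

The original proof of (1) analyses crossings of clovers, and those of (2) and (3) import the calculus of [GGP, Sections 3–5]. Our proofs of (1) and (2) need only general position, blowing down, the lantern relation and the Hall–Witt identity. Clovers enter only in (3), through two local moves.

For $S^3$, statement (1) is due to Levine [Le]. As in [GL], we reduce it to the $\Delta$–moves of [Ma, MN]. Letting such moves act on equivalence classes is familiar from [H, TY]. The simplification is that a single lantern shows that a $\Delta$–move does not depend on where it is made.

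Deducing (2) from (1) is Ohtsuki's strategy [Oh], developed in [GL2, GO] and sketched for general $N$ in [GL, Section 5.1]. Our relation (3.4) is a form of his three-band relation. We replace the diagram reductions of those papers by Newton's interpolation formula and a parity argument. Lescop [Ls] obtained the resulting polynomial, using claspers, for the values of a universal invariant of rational homology spheres. The connection between IHX and the Hall–Witt identity is known [CST, HW], although we use it differently. The two counts in Section 4 adapt [GGP, Section 5].

## 2 Surgery equivalence

In this section we prove the classification. Links are oriented and ordered, and their components are null-homotopic. Each component has a chosen lift to the universal cover $\tilde N$, which homotopies carry along. So if $L$ has $m$ components, the components of its preimage $\tilde L$ are *labelled* by $X=\pi\times\{1,\dots,m\}$. The *index* of the label $(g,i)$ is $i$. The link is *$\pi$–algebraically split* ($\pi$–AS) if all linking numbers between components of $\tilde L$ vanish.

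A *disc* is an oriented embedded disc $D\subset N$, transverse to $L$, with a chosen lift. Its *punctures*, the points of $D\cap L$, have signs and labels. The disc is *null* if the signed sum of these labels is $0$ in $\mathbb ZX$. A pure braid or string link can be inserted into $L$ in the *box* $D\times I$. Inserting the full twist $T_D^{\pm1}$ is the same as $\mp1$ surgery on $\partial D$.

*Surgery equivalence* is generated by isotopy and *null twists*, meaning twists on null discs. This is the relation of [GL], since surgery on a trivial link can be done one component at a time. A crossing change between strands with the same label is a null twist. So is a full twist in a band whose edges are oppositely oriented and have the same label.

Let $L$ be $\pi$–AS and let $a,b,c$ be distinct components of $\tilde L$. Choose Seifert surfaces $V_a,V_b,V_c$, each missing the other two knots, and put
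$$\mu(a,b,c)=V_a\cdot V_b\cdot V_c=\operatorname{lk}(a,V_b\cap V_c).$$
The second expression does not involve $V_a$, so by symmetry $\mu$ is independent of the surfaces. The invariant $\bar\mu^{g,h}_{ijk}$ of [GL] is $\mu((1,i),(g,j),(h,k))$. Collect these numbers in the formal sum $\mu(L)=\sum_{\{a,b,c\}}\mu(a,b,c)\,a\wedge b\wedge c$.

Let $\mathcal T=\mathcal T_m$ be the group generated by the formal sums
$$\langle a,b,c\rangle=\sum_{g\in\pi}ga\wedge gb\wedge gc .$$
As $\pi$ acts freely on $X$, an element preserving a three-element set permutes it evenly. Hence $\mathcal T$ is free abelian, with one basis element for each orbit of three-element sets.

**Theorem 1.** *Two $\pi$–AS links are surgery equivalent if and only if they have the same invariant $\mu$. The set of values of $\mu$ is $\mathcal T$.*

If no lifts are specified, this says that the invariants must agree for some choice of lifts.

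### 2.1 Band sums

**Lemma 2.1.** *Let $L'$ be obtained from a $\pi$–AS link $L$ by deleting, reversing or relabelling components, or by band summing two distinct components. Let $\phi\colon\mathbb ZX\to\mathbb ZX'$ send each component of $\tilde L$ to $0$ if it is deleted, and otherwise to $\pm$ the component it becomes part of. Then $L'$ is $\pi$–AS and $\mu(L')=\phi_*\mu(L)$.*

*Proof.* Only the formula for a band sum needs an argument. Extend $\mu$ additively to triples of links $A,B,C$ in $\tilde N$, using unions of surfaces. It suffices to show that banding two components $a_1,a_2$ of $A$ preserves $\operatorname{lk}(A,V_B\cap V_C)$.

A thin band misses $V_B\cap V_C$ and crosses $V_B$ and $V_C$ in short arcs. For each arc, add to the surface a tube which follows the new knot from one end of the arc, around $a_2$, to the other end. The tubes can be nested. So $V_B\cap V_C$ is unchanged, and so is its linking number with $A$. ∎

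Inserting a string link is a band sum with its closure, placed in a small ball. So a string link with zero linking numbers, inserted on strands with signed labels $a_i$, changes $\mu(L)$ by
$$\sum_{i<j<k}\mu_{ijk}\,\langle a_i,a_j,a_k\rangle, \tag{2.1}$$
where the $\mu_{ijk}$ are the triple linking numbers of the closure.

Let $A,B,C$ be disjoint subdiscs of a disc, placed at the corners of a triangle. Write $AB$ for the union of $A$ and $B$ with a strip along a side, and $ABC$ for the whole disc. With the corners in the appropriate cyclic order, the *lantern relation* [J] is the identity of Dehn twists
$$T_{AB}\,T_{BC}\,T_{CA}=T_A\,T_B\,T_C\,T_{ABC}. \tag{2.2}$$
Two sides of the triangle may be prescribed. A twist about a single puncture is the trivial braid.

**Lemma 2.2.** *Let $E$ be a null disc. Form the band sum of $L$ with $\partial E$ along a band missing the interior of $E$. Up to surgery equivalence, the result depends only on the label of the strand to which the band is attached.*

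*Proof.* Take two such bands and make them disjoint. Extend $E$ along their cores to a disc with two more punctures $p,p'$, at the feet of the bands. Give the strips half twists so that $p$ is positive and $p'$ is negative.

Up to full twists in the bands, the two band sums push $p$ and $p'$ around $E$, in opposite senses because the strands run in opposite directions. So they insert $T_{Ep}T_E^{-1}$ and $(T_{Ep'}T_E^{-1})^{-1}$, or the inverses of both. The discs $E$, $pp'$ and $Epp'$ are null. Modulo the normal subgroup generated by their twists, (2.2) reads $T_{Ep}T_{Ep'}=1$, and the two braids agree. ∎

### 2.2 $\Delta$–moves

Let $D$ have three positive punctures $p_1,p_2,p_3$, labelled $a,b,c$. An arc from $p_1$ through $p_2$ to $p_3$ determines the pure braid $\theta=[T_{12},T_{23}]$, where $[x,y]=xyx^{-1}y^{-1}$. Varying the arc gives exactly the conjugates of $\theta$. Inserting $\theta$ is a *$\Delta$–move of type $(a,b,c)$*. It has the following properties.

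- **(Δ1)** Its inverse has type $(c,b,a)$. By (2.2), $T_{12}T_{23}T_{31}$ is central, so $\theta$ is conjugate to $[T_{23},T_{31}]$. Thus the move also has type $(b,c,a)$.
- **(Δ2)** It pushes $p_2$ along a commutator of meridians of $p_1$ and $p_3$. The free homotopy class of this loop is independent of the arc, since the pure braid group is the product of its centre and the group of pushes of $p_2$.
- **(Δ3)** It preserves linking numbers. The closure of $\theta$ is the Borromean rings, so by (2.1) the move adds $\langle a,b,c\rangle$ to $\mu$, once the overall sign of $\mu$ is suitably fixed.

Let $O$ denote the trivial link. It is unique up to isotopy, even with its lifts.

**Proposition 2.3.** *Every $\pi$–AS link is obtained from $O$ by $\Delta$–moves in disjoint boxes.*

*Proof.* A crossing change of type $(a,b)$ inserts $T_D^{\pm1}$, where $D$ is a thin strip with two positive punctures labelled $a,b$. We claim that, up to $\Delta$–moves, the result depends only on the type and the sign.

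Given two strips of the same type, slide their ends together along the link. Their cores are then homotopic, since $\tilde N$ is simply connected. So the strips are related by isotopy, passages through the link, passages through themselves, and full twists. The last two reduce to passages through the link:

- a self-crossing can be slid off the end of the strip, crossing the link twice;
- a full twist is produced by spinning the end of the strip once about the link and pulling the resulting spiral through the link.

A passage through the link takes place in a disc with three positive punctures. There it replaces $T_{12}$ by $T_{23}^{\pm1}T_{12}T_{23}^{\mp1}$, which differs from $T_{12}$ by a conjugate of $\theta^{\pm1}$. This proves the claim.

A strip of any type can be chosen to avoid a given box. Crossing changes therefore define commuting invertible operators $C_{ab}=C_{ba}=C_{ga,gb}$ on links modulo $\Delta$–moves. Moreover $C_{aa}=1$, since it is realised by changing the crossing of a kink.

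Any link is homotopic to $O$. Its class is thus $\prod C_{ab}^{\,n_{ab}}\,O$, with one factor for each orbit of pairs $a\ne b$. The operator $C_{ab}$ changes $\operatorname{lk}(a,b)$ by a fixed nonzero amount, and does not affect pairs in other orbits. So for a $\pi$–AS link every $n_{ab}$ is $0$.

Finally, a box containing a braid can be shrunk, by an isotopy preserving the link, to a thin neighbourhood of a tripod. So each move can be made disjoint from the earlier boxes. ∎

**Lemma 2.4.** *Up to surgery equivalence, the result of a $\Delta$–move depends only on its type, and the move is trivial if two of its labels coincide.*

*Proof.* Regard the disc as a neighbourhood of a tripod with feet $p_1,p_2,p_3$ in counterclockwise order. Let $D_0$ be the part around the first and third legs. In the box over $D_0$, join two oppositely oriented meridian discs of the first strand by a strip going around the third strand. This gives a null disc $E$ whose boundary represents the commutator in (Δ2).

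The $\Delta$–move and a suitable band sum with $\partial E$ produce second strands which are homotopic in the box, in the complement of the other two strands. The crossing changes in this homotopy are null twists. So by Lemma 2.2, the class of the result depends only on $D_0$ and the label $b$. In other words, we may replace the second leg by any other leg ending on $b$. By (Δ1), the same holds for the other legs.

Given two moves of the same type, isotope one tripod so that the lifted discs agree near their centres. Then exchange the legs one at a time.

If $a=b$, then $T_{12}$ is a crossing change between equal labels. Deleting $T_{12}^{\pm1}$ from $\theta$ leaves the trivial braid. ∎

*Proof of Theorem 1.* If $D$ is null, the surfaces defining $\mu$ can be tubed so as to miss all lifts of $\partial D$. They then survive the surgery, together with their triple points. So $\mu$ is an invariant of surgery equivalence.

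A $\Delta$–move of any type can be made away from a given box. By Lemma 2.4, these moves define commuting operators $\Delta_{abc}$ on surgery equivalence classes. By (Δ1) and Lemma 2.4, the operators are alternating in $a,b,c$, and they are invariant under $\pi$. Hence they define an action of $\mathcal T$ in which $\langle a,b,c\rangle$ acts as $\Delta_{abc}$. By Proposition 2.3 every class is $t\cdot O$ for some $t\in\mathcal T$, and $\mu(t\cdot O)=t$ by (Δ3). ∎

## 3 Finite type invariants

In this section we deduce the upper bound. Framed $\pi$–AS links will have framings $\pm1$. Surgery on such a link gives a $\mathbb Z\pi$–homology equivalence $N_L\to N$, and the classes of these maps form the set $\tilde{\mathcal K}(N)$ of [GL]. The class $N_L$ is unchanged by handle slides and by adding split $\pm1$–framed unknots, hence by blowing up or down.

Let $\mathcal F$ be the free $\mathbb Z[1/2]$–module on $\tilde{\mathcal K}(N)$. Let $\mathcal F_m$ be the span of the brackets
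$$[L]=\sum_{L'\subset L}(-1)^{|L'|}N_{L'}$$
with $|L|\ge m$, and put $\mathcal G_m=\mathcal F_m/\mathcal F_{m+1}$.

A *decorated graph* is a trivalent graph $\Gamma$ with a cyclic order at each vertex and a homotopy class of maps to $N$. Equivalently, the decoration is a principal $\pi$–covering $\tilde\Gamma\to\Gamma$. Let $\mathcal A_k(\pi)$ be the $\mathbb Z[1/2]$–module generated by decorated graphs with $k$ vertices, modulo AS and IHX. In [GL] this is $\mathcal A'_k(\pi)\otimes\mathbb Z[1/2]$.

**Theorem 2.** *We have $\mathcal G_m=0$ unless $3$ divides $m$. For each $n$ there is an epimorphism $\Psi\colon\mathcal A_{2n}(\pi)\to\mathcal G_{3n}$, natural with respect to $\mathbb Z\pi$–homology equivalences.*

### 3.1 Relations among brackets

For disjoint links $L$ and $\Lambda$, inclusion–exclusion gives
$$\sum_{L'\subset L}(-1)^{|L'|}N_{L'\cup\Lambda}=\sum_{\Lambda'\subset\Lambda}(-1)^{|\Lambda'|}[L\cup\Lambda']. \tag{3.1}$$
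In particular, if $C$ bounds a null disc and $L^C$ is the result of blowing it down, then
$$[L]-[L^C]=[L\cup C]. \tag{3.2}$$

We will twice need to *untie* a disjoint union of framed bouquets of null-homotopic loops. A generic homotopy takes it to a planar one by crossing changes, and twists about single loops correct the framings. So it is obtained from a planar one by twisting along disjoint discs with one or two punctures, that is, by blowing down a trivial link.

**Lemma 3.1.** *Let $L$ be a framed $\pi$–AS link with $m-1$ components, and let $P\subset N\smallsetminus L$ be a compact connected planar surface. Suppose that curves on distinct levels of $P\times I$ always form with $L$ a $\pi$–AS link, and receive framing $0$ from $P$. For a product $W=\prod T_{\gamma_j}^{\epsilon_j}$ of Dehn twists of $P$, give $\gamma_j$ the framing $-\epsilon_j$. Then $\sum_j[L\cup\gamma_j]\in\mathcal G_m$ depends only on the mapping class of $W$.*

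*Proof.* Let $\Lambda$ consist of the framed curves $\gamma_j$ on successive levels. Untie a spine of $P$, by blow-ups independent of $W$, so that $P$ lies in a disc. All other components cross this disc through the holes of $P$. Blowing down $\Lambda$ now inserts the framed braid determined by $W$. So each $N_{L'\cup\Lambda}$ depends only on the mapping class of $W$. By (3.1), so does $[L]-\sum_j[L\cup\gamma_j]$ modulo $\mathcal F_{m+1}$. ∎

Take an annulus along one component and the relation $TT^{-1}=1$. The lemma shows that reversing one framing changes the sign of a bracket in $\mathcal G_m$. By (3.2) and Theorem 1, there is therefore a function
$$f\colon\mathcal T_m\to\mathcal G_m,\qquad f(\mu(L))=[L]\ \text{ when all framings are }+1,$$
whose values span $\mathcal G_m$. It is invariant under renumbering components, reversing them, and changing lifts. A split unknot makes a bracket vanish, so
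$$f(t)=0\quad\text{if some index does not occur in }t. \tag{3.3}$$

Now let $L\cup K_1\cup K_2\cup K_3$ have invariant $t\in\mathcal T_{m+2}$. For $S\subset\{1,2,3\}$, form $t_S\in\mathcal T_m$ by merging the indices of the $K_j$ with $j\in S$ into the index $m$, and deleting the other $K_j$.

Join $0$–framed annuli along the $K_j$ by two bands connecting the chosen lifts. This gives a disc $P$ with three holes, bounded by the $K_j$. Since these curves generate $H_1(P)$, Lemma 3.1 applies. Each curve in (2.2) is a band sum of the $K_j$ with $j$ in some $S$. By Lemma 2.1, its union with $L$ has invariant $t_S$. As $f(t_\emptyset)=0$, the lantern relation becomes
$$\sum_{S\subset\{1,2,3\}}(-1)^{|S|}f(t_S)=0. \tag{3.4}$$

### 3.2 The bracket as a polynomial

Write $t=\sum t_y\,y$ in the basis of $\mathcal T_m$. Let $\deg_i y$ be the number of labels of index $i$ among the three labels of $y$. For a monomial $t^\nu=\prod t_y^{\nu_y}$, put $\deg_i\nu=\sum\nu_y\deg_iy$. Write $\delta_yf(t)=f(t+y)-f(t)$.

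**Proposition 3.2.** *We have $f(t)=\sum c_\nu t^\nu$ with $c_\nu\in\mathcal G_m$, summed over the monomials with $\deg_i\nu=2$ for every $i$.*

*Proof.* We first show that $\delta_{y_1}\cdots\delta_{y_k}f=0$ whenever $\sum_j\deg_iy_j\ge3$. We may take $i=m$. Mark three occurrences of the index $m$ in the $y_j$, and discard any $y_j$ with no mark.

Fix $s\in\mathcal T_m$. In $s+\sum y_j$, give the marked labels three new indices $1',2',3'$. For $S\subset\{m,1',2',3'\}$, let $g(S)$ be the value of $f$ after merging the indices in $S$ into $m$ and deleting the rest of these four. Apply (3.4) to the three groups $\{m,1'\},\{2'\},\{3'\}$, then to $\{m\},\{2'\},\{3'\}$, and subtract. This gives
$$\sum_{S\subset\{1',2',3'\}}(-1)^{|S|}g(S\cup\{m\})=0 .$$
Here $g(S\cup\{m\})$ is the value of $f$ at $s$ plus those $y_j$ whose marks all lie in $S$. So the left side is $-\delta_{y_1}\cdots\delta_{y_k}f(s)$, as required.

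Newton's formula now gives
$$f(t)=\sum_\nu\ \prod_y\binom{t_y}{\nu_y}\,\delta^\nu f(0),$$
summed over the $\nu$ with all $\deg_i\nu\le2$. In particular every $\nu_y\le2$. Since $2$ is invertible, $f$ is a polynomial whose monomials have all $\deg_i\le2$. Its coefficients are determined by its values at the points with coordinates $0,\pm1$.

Reversing the $i$th component preserves $f$ and multiplies $t^\nu$ by $(-1)^{\deg_i\nu}$. This excludes $\deg_i\nu=1$, and (3.3) excludes $\deg_i\nu=0$. ∎

Summing over $i$ gives $3\sum\nu_y=2m$. So $\mathcal G_m=0$ unless $m=3n$, and then $f$ is homogeneous of degree $2n$. Its polarisation
$$\Psi(t_1,\dots,t_{2n})=\delta_{t_1}\cdots\delta_{t_{2n}}f(0)$$
is symmetric and multilinear. On the basis elements listed by $\nu$ it equals $c_\nu\prod\nu_y!$, and this product of factorials is a power of $2$. Hence $\mathcal G_{3n}$ is spanned by the elements $\Psi(y_1,\dots,y_{2n})$ in which each index occurs exactly twice.

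Such lists are decorated graphs. Given $\Gamma$ with $2n$ vertices, number its $3n$ edges and lift each one. The edges of $\tilde\Gamma$ are then labelled by $X$. For a vertex $v$, put $y_v=\langle a,b,c\rangle$, where $a,b,c$ are the edges at a lift of $v$, in cyclic order. Define
$$\Psi(\Gamma)=\Psi\big((y_v)_v\big).$$
The symmetries of $f$ make this independent of the numbering and the lifts. Conversely, a list in which each index occurs twice prescribes the incidences of a covering $\tilde\Gamma$. So the elements $\Psi(\Gamma)$ span $\mathcal G_{3n}$. They satisfy AS because $\langle a,b,c\rangle$ is alternating.

### 3.3 The IHX relation

Number the middle edge of an IHX relation $m=3n$. Let $e$ be a lift of it, and let $a,b,c,d$ be the adjacent edges of $\tilde\Gamma$. The relation then takes the following form.

**Lemma 3.3.** *Suppose that $e$ has index $m$, and that this index does not occur in $a,b,c,d,y_3,\dots,y_{2n}$. Then*
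$$\sum\Psi\big(\langle a,b,e\rangle,\langle e,c,d\rangle,y_3,\dots,y_{2n}\big)=0,$$
*where the sum is over the cyclic permutations of $a,b,c$.*

*Proof.* Consider four-strand string links with zero linking numbers. Call a disc *balanced* if it has algebraic intersection zero with each strand. To such a disc attach
$$z(D)=\sum_{i<j}\mu(i,j,\partial D)\ \xi_i\wedge\xi_j\in\Lambda^2\mathbb Z^4,$$
computed in the closure, where $\xi_1,\dots,\xi_4$ is the standard basis. A *cycle* is a sequence of twists $T_{D_k}^{\epsilon_k}$ on balanced discs which starts and ends at the trivial string link. Its *total* is $w=\sum\epsilon_kz(D_k)^2\in\operatorname{Sym}^2\Lambda^2\mathbb Z^4$.

*Every cycle gives a relation.* Take an $(m-1)$–component link with arbitrary invariant $t$. Choose a box meeting it in strands with signed labels $a,b,c,\pm d$. Let $\rho(z)\in\mathcal T_m$ be the image of $z\wedge e$ when these labels are substituted for the $\xi_i$. Run the cycle in this box. Adding up (3.2) and using Lemma 2.1, we get
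$$\sum_k\epsilon_k\,f\big(t+s_k+\rho z(D_k)\big)=0 .$$
Here $s_k\in\mathcal T_{m-1}$ is the contribution (2.1) of the $k$th string link, which does not depend on $t$.

By Proposition 3.2, $f(t+\rho z)$ is homogeneous of degree $2$ in $z$ and of degree $2n-2$ in $t$. Applying $\delta_{y_3}\cdots\delta_{y_{2n}}$ in the variable $t$ therefore removes $t$ and $s_k$, and shows that $w$ is killed by the linear map
$$zz'\mapsto\Psi(\rho z,\rho z',y_3,\dots,y_{2n}).$$
Subtract the relations for $+d$ and $-d$. We find that this map kills the part of $w$ which is linear in $\xi_4$.

*Construction of a cycle.* With the first three strands vertical, the fourth represents an element $W$ of the free group on their meridians $x_1,x_2,x_3$. A homotopy of the fourth strand consists of twists on discs $D'$ having two opposite punctures, both on that strand. Suppose that the subarc between the punctures represents $v$, with homology class $\bar v\in\mathbb Z^3$.

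Tubing $D'$ along this subarc gives a Seifert surface for $\partial D'$ missing all four strands. It meets a Seifert surface of the fourth strand in a curve homologous to the subarc, up to meridians of that strand. Thus $z(D')=\pm\bar v\wedge\xi_4$. In particular, homotopies contribute nothing linear in $\xi_4$.

Let $u=[x_1,x_2]$. We can replace $W$ by $W[u,v]$, for any $v$, as follows.

1. Homotope the fourth strand to read $Wvv^{-1}$, with the subarc $v$ running from the positive to the negative puncture of a small disc $D'$.
2. As in Lemma 2.4, take a disc $E$ with two opposite punctures on the first strand. Join it to $D'$ by a strip, forming a disc $D$, so that $\partial E$ based along the strip represents $u$.
3. Drag $D'$ around $E$ by inserting $(T_DT_E^{-1}T_{D'}^{-1})^{\pm1}$. This fixes the first three strands and replaces the subarc $v$ by $uvu^{-1}$.

By Lemma 2.1, $z(D)=z(E)+z(D')$. None of the three twists changes the classes of the other two discs, by the invariance of $\mu$. So they contribute $\pm2\,z(E)z(D')$. Since $\partial E$ represents $[x_1,x_2]$, we have $z(E)=\pm\xi_1\wedge\xi_2$ modulo terms containing $\xi_4$. The contribution linear in $\xi_4$ is therefore
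$$\pm2\,(\xi_1\wedge\xi_2)(\bar v\wedge\xi_4).$$
The sign depends only on orientation conventions, so it is the same after a cyclic permutation of the first three strands.

Apply this construction to the three factors of the Hall–Witt identity
$$\big[[x_1,x_2],\,x_2x_3x_2^{-1}\big]\ \big[[x_2,x_3],\,x_3x_1x_3^{-1}\big]\ \big[[x_3,x_1],\,x_1x_2x_1^{-1}\big]=1 .$$
A final homotopy returns the fourth strand to the vertical. The part of the total which is linear in $\xi_4$ is $\pm2$ times the cyclic sum of $(\xi_1\wedge\xi_2)(\xi_3\wedge\xi_4)$. This gives the stated relation. ∎

### 3.4 Functoriality

Let $h\colon N'\to N$ be a $\mathbb Z\pi$–homology equivalence. For composition with $h$ to map $\tilde{\mathcal K}(N')$ to $\tilde{\mathcal K}(N)$, the class of $h$ itself must lie in $\tilde{\mathcal K}(N)$. So $N'=N_J$ for a framed $\pi$–AS link $J$.

Let $K\subset N'$ be algebraically split over $\pi_1N'$, and present it as in Proposition 2.3. By general position, the trivial link, its spanning discs and the boxes may be taken to lie in $N\smallsetminus J$. By (Δ3), $K\cup J$ is then $\pi$–AS in $N$, and the invariant of $K$ in $N$ is $h_*\mu(K)$. By (3.1),
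$$h_*[K]=\sum_{J'\subset J}(-1)^{|J'|}[K\cup J']\equiv[K]\pmod{\mathcal F_{|K|+1}}.$$
So $h_*$ preserves the filtration and commutes with $f$, hence with $\Psi$. This completes the proof of Theorem 2. ∎

## 4 The $\mathcal F$ and $\mathcal F^{\mathsf Y}$ filtrations

In this section we recover the description by clovers. All Y–graphs have null-homotopic leaves. For a Y–link $G$, put $[N,G]=\sum_{G'\subset G}(-1)^{|G'|}N_{G'}$. Let $\mathcal F^{\mathsf Y}_k$ be the span of these brackets with $|G|\ge k$. We use two local moves.

- **(Y1)** [GGP, Lemmas 2.1 and 2.2] Suppose that the leaves of a Y–graph are $0$–framed and bound disjoint discs whose interiors miss the graph. Then surgery on it performs a $\Delta$–move on the three bunches of strands crossing the discs. If even one leaf bounds such a disc crossed by nothing, the surgery has no effect.
- **(Y2)** [GGP, Theorem 3.1, move $Y_4$] Let an arc cut the leaf $l$ of a Y–graph with leaves $l,l',l''$ into loops $l_1,l_2$. The graph may be replaced by two Y–graphs in a neighbourhood of the graph and the arc. Outside a ball around the original vertex and edges, they run parallel to $l_1,l',l''$ and to $l_2,l',l''$.

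These moves consist of handle slides and cancellations of a knot against a $0$–framed meridian. For a null-homotopic knot, such a cancellation follows from slides and blow-ups [FR]. So both moves preserve the class in $\tilde{\mathcal K}(N)$, provided $l_1$ and $l_2$ are null-homotopic.

A clover is a Y–link in which some pairs of leaves form small Hopf links. By (Y1), its bracket is, up to sign, that of the Y–link. By the analogue of (3.1), brackets based at $N_{G_0}$ are combinations of brackets based at $N$ with at least as many Y–graphs. Thus $\mathcal F^{\mathsf Y}$ is the clover filtration of [GL].

**Theorem 3.** *We have $\mathcal F^{\mathsf Y}_{2n-1}=\mathcal F^{\mathsf Y}_{2n}=\mathcal F_{3n}$. In $\mathcal F^{\mathsf Y}_{2n}/\mathcal F^{\mathsf Y}_{2n+1}=\mathcal G_{3n}$, the bracket of a leafless clover $\Gamma$ is $\Psi(\Gamma)$, up to a sign depending only on $n$.*

**Lemma 4.1.** $\mathcal F^{\mathsf Y}_k\subset\mathcal F_{\lceil3k/2\rceil}$.

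*Proof.* Untie $G$. It is obtained from a Y–link $G^0$ as in (Y1) by blowing down a trivial link $U$. Each component of $U$ encircles one leaf, or bounds a strip joining two leaves.

We can arrange that the cores of these strips miss the interiors of the leaf discs. Suppose a core $\alpha$ crosses one, and consider its first crossing. Push $\alpha$ off that disc, across the leaf, to obtain $\alpha'$. As in Proposition 2.3, $T_\alpha=T_\gamma^{\pm1}T_{\alpha'}T_\gamma^{\mp1}$, where $\gamma$ follows $\alpha$ as far as that leaf. The arc $\gamma$ has no crossings and $\alpha'$ has one fewer, so induction applies. Each component of $U$ now meets at most two leaf discs.

For $U'\subset U$ and $G'\subset G^0$, let $U'(G')$ be the result of applying (Y1) to $U'$ along $G'$. It is a framed $\pi$–AS link, since $\theta$ preserves linking numbers and framings. By (3.1),
$$[N,G]=\sum_{U'\subset U}(-1)^{|U'|}\sum_{G'\subset G^0}(-1)^{|G'|}\,[U'(G')]. \tag{4.1}$$
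The inner sum cancels in pairs unless $U'$ meets all $3|G|$ leaf discs. This requires $|U'|\ge3|G|/2$. ∎

**Lemma 4.2.** $\mathcal F_{3k}\subset\mathcal F^{\mathsf Y}_k$.

*Proof.* By Proposition 2.3 and (Y1), a framed $\pi$–AS link $L$ is obtained from $O$ by surgery on a Y–link $G$. Shrink the edges of $G$ so that only its leaves meet the spanning discs of $O$.

If a leaf meets these discs more than once, apply (Y2) so as to separate its intersection points. Use an arc which misses the discs and is homotopic in $N$ to a subarc of the leaf. Each new Y–graph has fewer intersections than the old one. So we may assume that each Y–graph meets at most three of the discs. Now
$$[L]=\sum_{G'\subset G}(-1)^{|G'|}\sum_{O'\subset O}(-1)^{|O'|}\,[N_{O'},G'].$$
Blowing down $O'$ shows that $[N_{O'},G']\in\mathcal F^{\mathsf Y}_{|G'|}$. The inner sum cancels in pairs unless $G'$ meets every disc. This requires $|G'|\ge|L|/3$. ∎

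*Proof of Theorem 3.* By Lemma 4.1 and Theorem 2,
$$\mathcal F^{\mathsf Y}_{2n}\subset\mathcal F^{\mathsf Y}_{2n-1}\subset\mathcal F_{3n-1}=\mathcal F_{3n}.$$
Conversely, $\Psi(\Gamma)$ is represented by an alternating sum over $2n$ disjoint $\Delta$–moves on $O$. If $G$ is the corresponding Y–link, this sum is $\sum_{O'\subset O}(-1)^{|O'|}[N_{O'},G]$, which lies in $\mathcal F^{\mathsf Y}_{2n}$. So Theorem 2 gives $\mathcal F_{3n}\subset\mathcal F^{\mathsf Y}_{2n}+\mathcal F_{3n+3}$ for every $n$. Iterating, and then using Lemma 4.2,
$$\mathcal F_{3n}\subset\mathcal F^{\mathsf Y}_{2n}+\mathcal F_{6n}=\mathcal F^{\mathsf Y}_{2n}.$$

Finally, a leafless clover $\Gamma$ has $3n$ Hopf pairs of leaves. Untie it using one circle through each pair, and one circle around each leaf to correct its framing. Modulo $\mathcal F_{3n+1}$, the only surviving term of (4.1) is the one in which $U'$ consists of the $3n$ circles of the first kind. This term is the alternating sum over the $\Delta$–moves $y_v$, so it equals $\pm\Psi(\Gamma)$. The local model is the same at every edge and at every vertex, so the sign depends only on $n$. ∎
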